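\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rot}{\mathrm{rot}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diam}{diam}

\title{Pattern-Equivariant Homology through Natural Chain Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Walton's theorem that the singular and cellular pattern-equivariant (PE) homology groups of a pattern agree. On finite subcomplexes, singular and cellular chains are projective functors. They are therefore naturally chain homotopy equivalent, and natural maps preserve pattern-equivariance. The tameness hypothesis of the original theorem is not needed. The same argument yields PE Poincar\'e duality, and the spectral sequence for the rigid hull of a planar tiling, with its differential, then follows from the exact sequence of a pair.
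\end{abstract}

\section*{Introduction}

How much of classical homology theory must be rebuilt when chains are required to respect a pattern? In his thesis \cite{W1}, Walton defined the \emph{pattern-equivariant} (\emph{PE}) \emph{homology} using infinite singular chains whose coefficients are determined by the nearby pattern. The central theorem of the theory \cite[Theorem 3.2.7]{W1} says that these groups may be computed from cells. His computations depend on it, as do his Poincar\'e duality theorem \cite[Theorem 4.3.3]{W1} and his spectral sequence for the rigid hull \cite[Theorem 6.2.1]{W1}.

The proof in \cite{W1} establishes PE versions of subdivision, excision and homotopy invariance. It then retracts neighbourhoods of the skeleta equivariantly, computes the relative PE groups of consecutive skeleta by averaging, and ends with a diagram chase. The retractions are supplied by a \emph{tameness} hypothesis. The later papers \cite{W2,W3} work with cellular chains, and we know of no other proof of the comparison.

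We shall show in Section \ref{sec:hom} that nothing has to be rebuilt. The singular and cellular complexes of a finite complex are chain homotopy equivalent, and it suffices to choose the maps and homotopies naturally. This is possible because the stabiliser of a singular simplex acts on the smallest subcomplex containing it through a group of invertible order. We obtain the theorem in full, without tameness.

The other two theorems also follow quickly. In Section \ref{sec:pd} we replace subcomplexes by their open counterparts, which reduces Poincar\'e duality to a check on one open star. For cellular groups a short dual-cell proof is already known \cite{W2}, resting on a lemma about PE refinement. Ours gives the singular statement with its cap product, without the Mayer--Vietoris diagram of small PE cochains used in \cite{W1}. In Section \ref{sec:ss} we obtain the spectral sequence. The proofs in \cite{W1,W3} pass through a modified PE chain complex and a separate duality theorem for it, and we need neither. No result of \cite{W1,W2,W3} is assumed.

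The ingredients have classical sources. The method is a form of the acyclic models of Eilenberg and Mac Lane \cite{EM}, with projective functors used as they are over orbit categories \cite{Lu}. The intermediate complex in Proposition \ref{prop:beta} goes back to Wall \cite{Wall}, and averaging over the symmetries of a cell already appears in \cite{W1}. Assembling duality from stars is an idea developed by Ranicki \cite{Ran}. Section \ref{sec:ss} adapts the usual calculation for Seifert fibred spaces \cite{Sei}; the exceptional fibres of rigid hulls were treated differently in \cite{BDHS}.

\section{Background}

\subsection{Patterns and their Chains}

We recall the definitions of \cite{W1}. Coefficients lie in a commutative ring $G$ with identity, and $B(x,R)$ denotes an open ball.

A \emph{pattern} $\cP$ on a metric space $X$ is a collection of isometries between open subsets of $X$ which contains the identity of every open set and is closed under inversion and partial composition. Write $\cP^R_{x,y}$ for the set of its elements $B(x,R)\to B(y,R)$ taking $x$ to $y$. If $d(x,x')\le D<R$, then $\Phi\in\cP^R_{x,y}$ restricts to an element of $\cP^{R-D}_{x',\Phi x'}$. We call this \emph{recentring}.

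A possibly infinite singular chain $z$ is \emph{locally finite} if each compact set meets finitely many of its simplexes. Let $z^x$ be the part of $z$ whose simplexes contain $x$. A locally finite chain is \emph{PE} if, for some $R$, each of its simplexes lies in a ball of radius $R/2$ and $\Phi_*z^x=z^y$ for all $x,y$ and $\Phi\in\cP^R_{x,y}$. The homology of these chains is $H^\cP_\bullet(X;G)$.

A \emph{cellular pattern} $\cC$ consists of a locally finite, finite-dimensional CW-decomposition of $X$, with cells of bounded diameter, and of groupoids $\cC^R$ which decrease as $R$ increases. Their objects are the closed cells, and $\cC^R_{c,d}$ is a finite set of cellular isometries of $c$ onto $d$. We omit two further axioms of \cite{W1}, namely tameness and extension to cofaces. We say that $\cC$ \emph{represents} $\cP$ if for every large $R$ there is an $R'$ such that:
\begin{itemize}
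\item[(R1)] each $\Phi\in\cP^{R'}_{x,y}$ restricts to an element of $\cC^R$ on each closed cell containing $x$;
\item[(R2)] each element of $\cC^{R'}_{c,d}$ extends to an element of some $\cP^R_{x,y}$ with $x\in c$.
\end{itemize}
A possibly infinite cellular chain is \emph{PE} if it is invariant under some $\cC^R$. The homology of these chains is $H^\cC_\bullet(X;G)$.

It is convenient to treat the two theories together. A \emph{generator} is a singular simplex or an oriented open cell, where reversing an orientation changes the sign. Write $z(s)$ for the coefficient of the generator $s$ in $z$. When $\cC$ represents $\cP$, a locally finite chain $z$ of either kind is PE if and only if its generators have bounded diameter and
\begin{equation}\label{eq:pe}
\begin{gathered}
\text{for every $D$ there is an $R>D$ such that}\\
z(\Phi s)=z(s)\quad\text{whenever $\Phi\in\cP^R_{x,y}$ and $s\subset B(x,D)$.}
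\end{gathered}
\end{equation}
To obtain \eqref{eq:pe}, recentre at a point of $s$, using (R1) in the cellular case. For the converse, take $D$ larger than the diameters of the generators, using (R2) in the cellular case.

\subsection{Complexes of Functors}

Functors from a small category to $G$-modules form an abelian category, in which exactness is checked object by object. Maps and homotopies between complexes of functors will always be natural. A \emph{quasi-isomorphism} is a chain map inducing isomorphisms on homology at every object. The following is standard.

\begin{lemma}\label{lem:alg}
Let $i\colon W\to P$ be a quasi-isomorphism of non-negatively graded complexes of functors, with each $P_k$ projective. Then there is a chain map $\alpha\colon P\to W$ with $i\alpha\simeq\mathrm{id}$. If each $W_k$ is also projective, then $i$ is a chain homotopy equivalence.
\end{lemma}

\begin{proof}
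The mapping cone of $i$ is acyclic, so projectivity gives, degree by degree, a null-homotopy of the inclusion of $P$ into the cone. Its two components are $\alpha$ and the required homotopy. For the last claim, apply the first to $\alpha$, which then has a homotopy inverse on each side.
\end{proof}

\section{Pattern-Equivariant Homology}\label{sec:hom}

\subsection{Singular and Cellular PE Homology}

\begin{theorem}\label{thm:main}
Let $\cC$ represent the pattern $\cP$ on $X$. Suppose that, for some $R_0$, the order of every group $\cC^{R_0}_{c,c}$ is invertible in $G$. Then the singular and cellular PE complexes are chain homotopy equivalent. In particular,
\[H^\cP_\bullet(X;G)\cong H^\cC_\bullet(X;G).\]
\end{theorem}

A non-empty set $\cC^R_{c,d}$ has the same size as $\cC^R_{c,c}$, so this contains \cite[Theorem 3.2.7]{W1}.

\subsection{Proof of Theorem \ref{thm:main}}

A \emph{closed model} is a finite union of open cells which is closed in $X$, that is, a finite subcomplex. An \emph{open model} is a finite union of open cells which is open in $X$. Only closed models are needed for the theorem, but the next two lemmas hold for either kind, and we shall use the open version in Section \ref{sec:pd}. Fix one of the two kinds.

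Every generator $s$ lies in a smallest model $L(s)$, its \emph{carrier}. To construct it, begin with the open cells meeting $s$. In the closed case, repeatedly adjoin the open cells which meet the closure of one already chosen; in the open case, adjoin those whose closure meets one already chosen. Dimension changes strictly monotonically, so this stops within $\dim X$ steps. As the cells are bounded and the complex is locally finite, we have:
\begin{itemize}
\item[(L1)] $\diam L(s)-\diam s$ is bounded independently of $s$;
\item[(L2)] for each compact $Q$ there is a compact $Q'$ such that $s$ meets $Q'$ whenever $L(s)$ meets $Q$.
\end{itemize}

\begin{definition}
A \emph{system of moves} is a groupoid of homeomorphisms between the models, taking open cells onto open cells, such that:
\begin{itemize}
\item[(M1)] the restriction of a move to a smaller model is a move;
\item[(M2)] for every $D$ there is an $R>D$ such that each $\Phi\in\cP^R_{x,y}$ restricts to a move on each model contained in $B(x,D)$;
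\item[(M3)] for every generator $s$, the group $\Gamma_s$ of moves $L(s)\to L(s)$ which preserve $s$ (up to orientation, if $s$ is a cell) has finite order invertible in $G$.
\end{itemize}
\end{definition}

Given such a system, let $\cM$ be the category whose objects are the models and whose morphisms are moves followed by inclusions. By (M1), a move $\phi$ defined on a model containing $s$ takes $L(s)$ onto $L(\phi s)$. Let $S_k(K)$ and $C_k(K)$ be the modules of finite singular and cellular $k$-chains in a model $K$. These are functors on $\cM$.

\begin{lemma}\label{lem:proj}
The functors $S_k$ and $C_k$ are projective.
\end{lemma}

\begin{proof}
Let $F$ be one of them, let $f\colon F\to B$ be a natural map and let $\pi\colon A\to B$ be a natural surjection. Choose one generator $s$ from each class under moves and reversal of orientation, and choose $a\in A(L(s))$ with $\pi a=f(s)$. For $\phi\in\Gamma_s$, set $\epsilon(\phi)=-1$ if $s$ is a cell whose orientation $\phi$ reverses, and $\epsilon(\phi)=1$ otherwise. Put
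\[a_s=\frac1{|\Gamma_s|}\sum_{\phi\in\Gamma_s}\epsilon(\phi)\,\phi a.\]
Then $\pi a_s=f(s)$, and $\phi a_s=\epsilon(\phi)a_s$ for $\phi\in\Gamma_s$. Up to orientation, each generator in a model $K$ is $\phi s$ for exactly one chosen $s$ and a morphism $\phi\colon L(s)\to K$ which is unique up to $\Gamma_s$. So $\phi s\mapsto\phi a_s$ is a well-defined natural lift of $f$.
\end{proof}

\begin{lemma}\label{lem:local}
A natural map $h$ between any two of the functors $S_k$, $C_l$ extends to PE chains by the formula $hz=\sum_s z(s)h(s)$. This extension respects sums and compositions of natural maps.
\end{lemma}

\begin{proof}
By naturality, $h(s)$ is a finite chain in $L(s)$ which does not depend on the model in which it is computed. By (L2) the sum defining $hz$ is locally finite, which also gives the second claim. Let $b$ bound the diameters of the cells and of the generators of $z$. By (L1), the carriers of all generators of diameter at most $b$ have diameter at most some $b'$. Hence so do the generators of $hz$.

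It remains to check \eqref{eq:pe}. Given $D$, choose $R$ so that (M2), and \eqref{eq:pe} for $z$, hold with $D+b'$ in place of $D$. Let $\Phi\in\cP^R_{x,y}$ and let $t\subset B(x,D)$ be a generator. Then
\[(hz)(t)=\sum_s z(s)\,h(s)(t),\]
summed over those $s$ with $\diam s\le b$ and $t\subset L(s)$. Their carriers lie in $B(x,D+b')$, so $\Phi$ is a move on each. The same applies to $\Phi^{-1}$ and $\Phi t$. Thus $s\mapsto\Phi s$ is a bijection onto the index set of the corresponding sum for $\Phi t$. We have $z(\Phi s)=z(s)$ and, by naturality, $h(\Phi s)(\Phi t)=h(s)(t)$. So the two sums agree.
\end{proof}

\begin{proposition}\label{prop:beta}
For any system of moves on closed models there is a natural chain homotopy equivalence $\beta\colon S_\bullet\to C_\bullet$. It induces a chain homotopy equivalence of PE complexes.
\end{proposition}

\begin{proof}
Write $K^k$ for the $k$-skeleton of $K$ and set
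\[W_k(K)=\{z\in S_k(K^k)\mid \partial z\in S_{k-1}(K^{k-1})\}.\]
There are natural chain maps $i\colon W_\bullet\to S_\bullet$ and $p\colon W_\bullet\to C_\bullet$, where $i$ is the inclusion and $pz$ is the class of $z$ in $H_k(K^k,K^{k-1})=C_k(K)$. The group $H_k(W_\bullet(K))$ consists of the $k$-cycles in $K^k$ modulo those which bound in $K^{k+1}$. So $i$ identifies it with $H_k(K)$, and $p$ then induces the usual isomorphism from singular to cellular homology \cite[Lemma 2.34 and Theorem 2.35]{Hat}.

By Lemmas \ref{lem:alg} and \ref{lem:proj} there is a chain map $\alpha\colon S_\bullet\to W_\bullet$ with $i\alpha\simeq\mathrm{id}$. Then $\beta=p\alpha$ is a quasi-isomorphism between complexes of projectives, and hence a chain homotopy equivalence. Now apply Lemma \ref{lem:local} to $\beta$, its homotopy inverse and the two homotopies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
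Take as moves the homeomorphisms between closed models which restrict to an element of $\cC^{R_0}$ on every closed cell. Then (M1) is clear, and (M2) follows from (R1) by recentring. Each $\Gamma_s$ is finite, since $L(s)$ has finitely many cells and the sets $\cC^{R_0}_{c,d}$ are finite.

If $|\Gamma_s|$ were not invertible in $G$, then by Cauchy's theorem some $\phi\in\Gamma_s$ would have prime order $q$ not invertible in $G$. This prime divides none of the numbers $|\cC^{R_0}_{c,c}|$, so $\phi$ is the identity on every closed cell which it preserves. It preserves any open cell containing a fixed point, so its fixed set is a subcomplex. That subcomplex contains $s$, and so is all of $L(s)$. Hence $\phi$ is the identity, a contradiction. This proves (M3), and Proposition \ref{prop:beta} applies.
\end{proof}

\section{Poincar\'e Duality for Pattern-Equivariant Homology}\label{sec:pd}

\subsection{Patterns of Euclidean Tilings}\label{sub:til}

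From now on $G=\Z$. Let $T$ be a tiling of $\R^d$ with finite local complexity (FLC) with respect to a group $\Gamma$, so that its patches of any given size fall into finitely many $\Gamma$-classes. Call $g\in\Gamma$ \emph{$R$-admissible at $x$} if it takes the patch of tiles meeting $B(x,R)$ onto the patch of tiles meeting $B(gx,R)$. It is $R$-admissible \emph{on} a set if it is so at each point. We consider three patterns:
\begin{itemize}
\item $\cT_1$, where $X=\R^d$ and $\Gamma$ is the group of translations;
\item $\cT_0$, where $X=\R^2$ and $\Gamma=E^+(2)$ is the group of orientation-preserving isometries;
\item $\cT_\rot$, where $\Gamma=E^+(2)$ acts on $X=E^+(2)=\R^2\times S^1$ by left multiplication. Here admissibility refers to the first coordinate, and $d(f,g)=\max_{|x|\le1}|fx-gx|$.
\end{itemize}
In each case $\cP^R_{x,y}$ consists of the restrictions of those $g$ which are $R$-admissible at $x$ and take $x$ to $y$. Identifying all such $x$ and $y$ gives a quotient $K_R$ of $X$. The hull $\Omega^\cP$ is $\varprojlim K_R$, and we write $\Omega^0$ and $\Omega^\rot$ in the last two cases.

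Call a decomposition into bounded cells \emph{locally derived} if, for some $R_0$, any $g$ which is $R_0$-admissible at $x$ takes the closed cells containing $x$, and their faces, to cells. The Voronoi decomposition of the centres of mass of the tiles is an example. Let $\Delta$ be the barycentric subdivision of any locally derived decomposition of $\R^d$ into convex polytopes.

For $E^+(2)$ we follow \cite{Sad2,W3}. The vertices of each triangle $t$ of $\Delta$ are ordered by the dimensions of the polytopes which they subdivide. Let $\theta_t$ be the direction from the first vertex to the second. For each simplex $c$ of $\Delta$, cut $S^1$ at $\theta_t$ and $\theta_t+\pi$ for all $t\supset c$, and form the products of $c$ with the resulting points and arcs. Passing to a face of $c$ only adds cuts, so these convex cells form a locally derived regular CW-decomposition of $\R^2\times S^1$. Take its barycentric subdivision.

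In all three cases $X$ now has a locally derived triangulation. For $R_0$ large, admissible motions also preserve the order of the vertices of each simplex. Take as moves the restrictions to models $K$ of those $g$ which are $R_0$-admissible on $\overline K$. Then (M1) and (M2) are immediate. For $\cT_1$ and $\cT_\rot$ the group $\Gamma$ acts freely, while an element of $\Gamma_s$ fixes a point of $s$ (the barycentre, if $s$ is a cell). So $\Gamma_s$ is trivial for both kinds of model. For $\cT_0$ we use only closed models. There an element of $\Gamma_s$ preserves each open simplex meeting $s$ along with the order of its vertices, so $\Gamma_s$ is again trivial.

\subsection{Pattern-Equivariant Cohomology}\label{sub:coh}

A singular or cellular cochain $\psi$ is \emph{PE} if, for some $R\ge R_0$, we have $\psi(gs)=\psi(s)$ whenever $g$ is $R$-admissible on $s$. Denote the two complexes by $S^\bullet_\cP$ and $C^\bullet_\cP$, and the cohomology of the first by $H^\bullet_\cP(X)$. For cellular cochains the condition is just \eqref{eq:pe}.

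For $\cT_1$, the singular PE cochains are exactly the pullbacks from the spaces $K_R$, which is the definition in \cite{W1}. Indeed, two singular simplexes have the same projection to $K_R$ precisely when they differ pointwise by $R$-admissible translations. There are only countably many of these, so by continuity the translation is constant.

Let $h$ be a natural map on closed models. By (L1), a motion admissible on $s$ to a sufficiently large radius is admissible on $L(s)$ to any prescribed radius, so the transpose of $h$ preserves PE cochains. Hence $\beta^*\colon C^\bullet_\cP\to S^\bullet_\cP$ is a chain homotopy equivalence.

We recall Sadun's argument \cite{Sad1} relating these complexes to the hull. Given a locally derived decomposition and $R\ge R_0$, let $Y_R$ be the quotient of $X$ which identifies $x$ with $gx$ whenever $g$ is $R$-admissible on the smallest closed cell containing $x$. If $b$ bounds the diameters of the cells, this relation lies between those defining $K_{R+b}$ and $K_R$. So $\Omega^\cP\cong\varprojlim Y_R$. For our triangulations, $Y_R$ is a finite CW-complex with one cell for each class of simplexes, and $C^\bullet_\cP=\varinjlim C^\bullet(Y_R)$. \v Cech cohomology takes inverse limits of compact Hausdorff spaces to direct limits \cite[Chapter X]{ES}, so
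\begin{equation}\label{eq:cech}
\check H^\bullet(\Omega^\cP)\cong H(C^\bullet_\cP)\cong H^\bullet_\cP(X).
\end{equation}

\subsection{Pattern-Equivariant Poincar\'e Duality}

Let $n=\dim X$ and write $b_c$ for the barycentre of a simplex $c$. An orientation of $X$ gives the PE fundamental cycle
\[\mu=\sum\pm[b_{c_0},\ldots,b_{c_n}],\]
summed over all flags $c_0<\cdots<c_n$ of simplexes of the triangulation.

\begin{theorem}\label{thm:pd}
For $\cP=\cT_1$ or $\cT_\rot$, the cap product with $\mu$ induces isomorphisms $H^k_\cP(X)\cong H^\cP_{n-k}(X)$.
\end{theorem}

\begin{proof}
Capping with $\mu$ takes PE cochains to PE chains, and is a chain map up to a sign depending only on the degree. We absorb this sign into the coboundary. Since $\beta^*$ is an equivalence, it suffices to show that $F\psi=\mu\frown\beta^*\psi$ is an equivalence on $C^\bullet_\cP$.

Identify an oriented $k$-simplex $c$ with its indicator cochain. For an open model $U$, the groups $C_k(U)$ with the coboundary then form the cellular cochain complex $C^\bullet(X,X-U)$. By the formula for the cap product,
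\[Fc=\sum\pm\, c\bigl(\beta[b_{c_0},\ldots,b_{c_k}]\bigr)\,[b_{c_k},\ldots,b_{c_n}].\]
The chain $\beta[b_{c_0},\ldots,b_{c_k}]$ lies in the closure of $c_k$, so only flags with $c_k=c$ contribute. Thus $Fc$ is a finite chain in the open star $\St(c)$. The formula commutes with moves, so $F$ is a natural chain map
\[F\colon C^{n-\bullet}(X,X-U)\to S_\bullet(U)\]
on open models. By Lemmas \ref{lem:alg}, \ref{lem:proj} and \ref{lem:local}, we need only show that it is a quasi-isomorphism for each $U$.

Suppose that $U=\St(c)$. Then $U$ is contractible, and $X-U$ is a deformation retract of $X-\{b_c\}$. So both complexes have homology $\Z$ in degree zero and none elsewhere. On the left, any $n$-simplex $t\subset U$ is a generator, since it evaluates to $\pm1$ on the orientation class. Let $\mu_t$ be the part of $\mu$ in $\overline t$, which generates $H_n(\overline t,\partial t)$. By the five lemma $\beta$ is an isomorphism on this relative group, so $\beta\mu_t=\pm t$. Hence $Ft=\pm b_t$, a generator on the right.

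If $U$ is non-empty and not a star, choose an open simplex $c\subset U$ of least dimension. Then $U$ is the union of the strictly smaller open models $\St(c)$ and $U-c$. The ordinary Mayer--Vietoris sequences and the five lemma complete the proof, by induction on the number of simplexes.
\end{proof}

\section{A Spectral Sequence for the Rigid Hull}\label{sec:ss}

Let $T$ be a tiling of $\R^2$ with FLC with respect to rigid motions. We use the decomposition dual to $\Delta$, which is locally derived after enlarging $R_0$. It has a $1$-skeleton $\Lambda$ and a star-shaped $2$-cell $D_v$ about each vertex $v$ of $\Delta$.

An admissible motion preserving a vertex or edge of $\Lambda$ preserves an ordered triangle or edge of $\Delta$, and so is the identity. We may therefore choose a continuous direction field $u\colon\Lambda\to S^1$ which, on each closed cell of $\Lambda$, is respected by the motions $R_0$-admissible there. To do so, choose it on one vertex of each class and transport it, and then do the same for the edges. Let $\omega(v)$ be the winding number of $u$ around $\partial D_v$. Then $\omega$ is a PE $0$-chain of $\Delta$. If $u$ comes from a PE vector field vanishing only at vertices, then $\omega$ is its chain of indices, as in \cite[Proposition 6.2.2]{W1}.

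\begin{theorem}\label{thm:ss}
There is a spectral sequence of homological type, converging to $H^{\cT_\rot}_\bullet(E^+(2))\cong\check H^{3-\bullet}(\Omega^\rot)$, with $E^2$ page
\[
\begin{array}{c|ccc}
1&H_0^{\cT_0}(\R^2)&\check H^1(\Omega^0)&\check H^0(\Omega^0)\\[2pt]
0&\check H^2(\Omega^0)&\check H^1(\Omega^0)&\check H^0(\Omega^0)\\ \hline
&0&1&2
\end{array}
\]
and $d^2$ takes a generator of $E^2_{2,0}\cong\Z$ to $[\omega]$.
\end{theorem}

\begin{proof}
The two descriptions of the limit agree by Theorem \ref{thm:pd} and \eqref{eq:cech}. Both hulls are connected, being inverse limits of continua. Only one differential can be non-zero on a page of this shape. To give the spectral sequence is therefore to give an isomorphism $\check H^3(\Omega^\rot)\cong\check H^2(\Omega^0)$ and an exact sequence
\begin{equation}\label{eq:six}
0\to\check H^1(\Omega^0)\to\check H^1(\Omega^\rot)\to\Z\xrightarrow{\pm[\omega]}H_0^{\cT_0}(\R^2)\to\check H^2(\Omega^\rot)\to\check H^1(\Omega^0)\to0.
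\end{equation}

Fix $R\ge R_0$, and let $Y=Y_R$ be the approximant of Subsection \ref{sub:coh} for the dual decomposition. Let $\tilde Y$ be the quotient of $\R^2\times S^1$ which identifies $(x,\theta)$ with $g(x,\theta)$ under the same condition on $g$ and $x$. As before, the inverse limits over $R$ are $\Omega^0$ and $\Omega^\rot$. Let $A\subset Y$ and $\tilde A\subset\tilde Y$ be the images of $\Lambda$ and $\Lambda\times S^1$. Then $A$ is a finite connected graph, and $(x,\theta)\mapsto(x,\theta-u(x))$ identifies $\tilde A$ with $A\times S^1$.

Let $V$ be the finite set of classes of the cells $D_v$, and let $\Theta_v$ be the finite group of rotations about $v$ which are $R$-admissible on $D_v$. The space $Y$ is obtained from $A$ by attaching a disc $D_v/\Theta_v$ for each class. Likewise, $\tilde Y$ is obtained from $\tilde A$ by attaching the solid tori $(D_v\times S^1)/\Theta_v$, with meridian discs $D_v\times\{0\}$. So $H^k(\tilde Y,\tilde A)$ vanishes for $k\ne2,3$, and evaluation on meridian discs and fundamental classes gives
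\[H^2(\tilde Y,\tilde A)\cong\Z^V,\qquad H^3(\tilde Y,\tilde A)\cong H^2(Y,A).\]
By the K\"unneth formula, the exact sequence of the pair $(\tilde Y,\tilde A)$ reads
\begin{multline*}
0\to H^1(\tilde Y)\to H^1(A)\oplus\Z\xrightarrow{\delta_1}\Z^V\to H^2(\tilde Y)\\
\to H^1(A)\xrightarrow{\delta_2}H^2(Y,A)\to H^3(\tilde Y)\to0.
\end{multline*}

Each boundary torus is attached by the product of the attaching map of $D_v/\Theta_v$ with the identity of $S^1$. So, for suitable orientations, $\delta_2$ is the coboundary of the pair $(Y,A)$, with kernel $H^1(Y)$ and cokernel $H^2(Y)$. The boundary of a meridian disc is the loop $x\mapsto(x,-u(x))$, $x\in\partial D_v$. Hence
\[\delta_1(\psi,m)=a\psi-m\omega,\qquad\text{where }(a\psi)(v)=\psi(\partial D_v).\]
Since $\partial D_v$ covers $\partial D_v/\Theta_v$ with degree $|\Theta_v|$, we have $(a\psi)(v)=|\Theta_v|\,(\delta_2\psi)(v)$. It follows that $\ker a=\ker\delta_2=H^1(Y)$. The sequence above therefore gives $H^3(\tilde Y)\cong H^2(Y)$ and the exact sequence
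\[0\to H^1(Y)\to H^1(\tilde Y)\to\Z\xrightarrow{-[\omega]}\coker a\to H^2(\tilde Y)\to H^1(Y)\to0.\]

These identifications commute with increasing $R$. Indeed, $u$ and the meridian discs do not depend on $R$, and the connecting maps have the same degree on a solid torus as on the disc below it, namely the index of one rotation group in the other. In the direct limit, $\Z^V$ becomes the group of PE $0$-chains of $\Delta$. Each edge of $\Lambda$ crosses one edge of $\Delta$, so the $1$-cochains of $A$ become the PE $1$-chains of $\Delta$, and $a$ becomes their boundary map. Thus $\varinjlim\coker a$ is the cellular PE homology in degree zero, which is $H_0^{\cT_0}(\R^2)$ by Proposition \ref{prop:beta}. Direct limits are exact, so we obtain \eqref{eq:six} and the isomorphism in top degree.
\end{proof}

\section{Conclusion}

In the proofs of the comparison and duality theorems, all of the topology takes place on finite unions of cells, where it is classical. Lemma \ref{lem:proj} makes the resulting equivalences natural, and Lemma \ref{lem:local} carries them over to PE chains. The divisibility hypothesis serves only to take the average in Lemma \ref{lem:proj}. It cannot simply be dropped, as the example of a disc with a half-turn in \cite[Section 3.2]{W1} shows. Tameness plays no part, since no homotopy of the underlying space is required to respect the pattern.

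\end{document}
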